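# The soliton content of deep-water wave records from their directional spectrum

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Soliton gases have been reported in the open ocean on the basis of the soliton energy ratio of the nonlinear Fourier transform (NFT). Directional interference was assessed by simulations with random phases, which left most candidate records undecided. We derive the law behind such simulations. For long, weakly nonlinear records, we prove that the soliton energy ratio, the number of solitons and their amplitude–frequency distribution converge to deterministic limits. These limits depend explicitly on the power spectrum and the record length, and on nothing else. The result covers random-phase wave fields as well as non-Gaussian stationary seas. It replaces probabilistic directional filtering by a single integral, and it shows that a filter retaining a fraction $p$ of the energy lowers a limiting ratio $\mathcal R$ to no less than $1-(1-\mathcal R)/p$. The mean soliton amplitude at each frequency is proportional to the spectral density and, unlike the ratio, independent of the record length. The study is theoretical and reports no new measurements.

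## Introduction

A soliton gas is a random wave field whose dynamics are governed by many interacting solitons [1,2]. Sea states of this kind were first reported from lagoons [3,4]. Lee and Wahls [5] recently extended the search to the open ocean with the NFT for the nonlinear Schrödinger (NLS) equation. Among 20,523 buoy records they found eleven in which solitons carry at least 90% of the energy. To remove directional interference, they truncated each directional spectrum to a sector and simulated 100 records with random phases. Three cases always kept a ratio above one half and were classified as soliton gases. The other eight remained undecided. This procedure does not show which features of a sea determine the ratio, or how much the unknown phases matter.

The existing theory of random NFT spectra concerns mainly white noise. Kazakopoulos and Moustakas [6] found the eigenvalue density of an infinitely long white-noise record. For finite length, Derevyanko and Prilepsky [7] obtained the mean spectral density of the radiation in closed form, and Derevyanko [8] studied the birth of the first soliton. For finite bandwidth, soliton numbers have been simulated [9,10], and Turitsyn and Derevyanko [9] left open whether they obey a finite-size scaling law. The opposite regime of slowly varying, strongly nonlinear fields is treated in [11,12]. We know of no earlier law for the soliton content of an individual finite record with a general spectrum.

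In this study, we prove such a law. We follow [6] in counting eigenvalues through the Laplacian of a mean logarithm. The diffusion approximation at a fixed frequency is a classical idea [13,14], and we claim no novelty for the mean radiation density of white noise [7]. Our contributions are the limit theorem for general spectra, the soliton number and amplitude law at finite length, and the consequences for directional filtering.

Section "Sea state models" defines the random records. Section "Method" establishes three lemmas about their NFT. Section "Results" proves the main theorem and applies it to directional interference. Section "Conclusion and outlook" states what remains open.

## Sea state models

Let $u=\rho A$ be the normalized envelope, which obeys $iu_X+u_{TT}+2|u|^2u=0$. In deep water $\rho^2=\omega_0^2k_0^2/2$, where $\omega_0$ and $k_0$ belong to the carrier. We assume that $u$ is known on $[0,L]$ and set it to zero elsewhere. Let $S_\Theta(\omega)=\int_\Theta S(\omega,\theta)\,d\theta$ be the elevation spectrum retained in a sector $\Theta$, which may be the full circle. The central quantity is the dimensionless spectrum

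$$\tau=4\pi\rho^2L\,S_\Theta(\omega). \tag{1}$$

We regard it as a function of $x=(\omega-\omega_0)/W$, where $W$ is a reference bandwidth, and put

$$M=LW,\qquad q(s)=L\,u(Ls),\qquad C(r)=\frac1{2\pi}\int\tau(x)e^{-ixr}dx .$$

We assume that $\tau$ is continuous, $0<\int\tau<\infty$ and $C\in L^1(\mathbb R)$. The last condition holds, for example, if $\tau$ is Lipschitz with compact support.

We let $M\to\infty$ with $\tau$ fixed. The squared Benjamin–Feir Index (BFI) is proportional to $\mathbb E|u|^2/W^2\sim C(0)/M$, so this is the limit of long, weakly nonlinear records. We consider two models.

**Model A (stationary sea).** Here $q(s)=\sqrt M\,V(Ms)$. The process $V$ is centered and strictly stationary, with continuous paths and finite moments of all orders. It satisfies $\mathbb EV(r)\overline{V(0)}=C(r)$ and $\mathbb EV(r)V(0)=0$. Every joint cumulant of $V$ and $\bar V$ of order $k\ge2$ is absolutely integrable in its $k-1$ time lags. Gaussian seas are a special case.

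**Model B (random phases).** Here $\tau$ has compact support and $q$ is a finite sum

$$q(s)=\sum_{m,j}c_{mj}\,e^{i\phi_{mj}-im\delta s},\qquad \sum_jc_{mj}^2=\frac{\delta}{2\pi}\,\tau\!\left(\frac{m\delta}{M}\right).$$

The phases are independent and uniform, $0<\delta\le2\pi$, and $\max c_{mj}\to0$ as $M\to\infty$. This is the envelope of the virtual gauge signal in Eq. (22) of [5], with frequency step $\delta/L$ and direction index $j$. The last condition holds when either grid is refined.

In both models,

$$\frac1M\,\mathbb E\int_0^1|q|^2ds\to\frac1{2\pi}\int\tau(x)\,dx. \tag{2}$$

## Method

Throughout, $c$ denotes constants that do not depend on $M$.

### *Nonlinear Fourier transform*

Let $\zeta=\xi+i\eta$ be the usual spectral parameter and put $\lambda=2L\zeta$. The scattering problem becomes

$$\psi_1'=q\psi_2,\qquad \psi_2'=-\bar q\psi_1+i\lambda\psi_2,\qquad \psi(0)=(1,0)^{\mathsf T},\qquad a(\lambda)=\psi_1(1). \tag{3}$$

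The function $a$ is entire. Its zeros $\lambda_1,\dots,\lambda_N$ in the upper half-plane, counted with multiplicity, are the solitons. Soliton $n$ has amplitude $2\eta_n/\rho$ and frequency $\omega_0+2\xi_n$.

The nonlinear Parseval formula [15] reads

$$\int_0^1|q|^2ds=2\sum_n\operatorname{Im}\lambda_n-\frac1{2\pi}\int_{\mathbb R}\log|a(\lambda)|^2d\lambda . \tag{4}$$

Its three terms are $LE_{\rm total}$, $LE_{\rm sol}$ and $LE_{\rm rad}$. The soliton energy ratio is $E_{\rm sol}/E_{\rm total}=1-E_{\rm rad}/E_{\rm total}$. (Thus $E_{\rm sol}=4\sum\eta_n$; Eq. (14) of [5] prints $\eta_n^2$ instead.)

Since $(|\psi|^2)'=-2\operatorname{Im}\lambda\,|\psi_2|^2$, the propagator of (3) is a contraction for $\operatorname{Im}\lambda\ge0$. This identity and Duhamel's formula for $\partial_\lambda\psi$ give

$$|a(\lambda)|\le e^{\max(0,-\operatorname{Im}\lambda)}\ \text{ on }\mathbb C,\qquad |a'(\lambda)|\le1\ \text{ for }\operatorname{Im}\lambda\ge0. \tag{5}$$

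Let $\mathcal A$ be the set of entire functions $a\not\equiv0$ satisfying (5), with the topology of locally uniform convergence. The first lemma shows that very small solitons cannot occur without radiation.

**Lemma 1.** *If $a\in\mathcal A$ has $n$ zeros in $\{|w|\le\frac12,\ \operatorname{Im}w\ge0\}$, then $n\le-\log|a(0)|^2$.*

*Proof.* We may assume $n\ge1$ and $a(0)\ne0$. The bound on $a'$ gives $|a(0)|\le\frac12$. Jensen's formula on the circle $|w|=e/2$ and the bound on $a$ give $n\le e/(2\pi)-\log|a(0)|$. Finally, $e/(2\pi)<\log2\le-\log|a(0)|$. ∎

### *Soliton spectrum of a white-noise record*

Let $B$ be a complex Brownian motion with $\mathbb E|B_s|^2=s$ and $\mathbb EB_s^2=0$. For a number $\tau\ge0$, consider the Itô system

$$d\psi_1=\sqrt\tau\,\psi_2\,dB-\tfrac\tau2\psi_1ds,\qquad d\psi_2=-\sqrt\tau\,\psi_1\,d\bar B+(iw-\tfrac\tau2)\psi_2\,ds, \tag{6}$$

with $\psi(0)=(1,0)^{\mathsf T}$, and put $\alpha_\tau(w)=\psi_1(1)$. This is (3) with white noise in the Stratonovich sense. By Wong–Zakai approximation and Vitali's theorem, $\alpha_\tau$ has an entire version satisfying (5). Replacing $(\psi_2,dB)$ by $(e^{-ivs}\psi_2,e^{ivs}dB)$ shows that the law of $\alpha_\tau$ is invariant under real shifts $w\mapsto w+v$.

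On the unit sphere, let $z$ be the height and $n_\pm$ the poles $z=\pm1$. Let $H_t^\kappa$ be the transition density, with respect to area, of the diffusion generated by $\Delta+\kappa\nabla z\cdot\nabla$. Define

$$G(\tau,\kappa)=4\pi\int_0^\tau H_t^\kappa(n_+,n_-)\,dt,\qquad G(\tau)=G(\tau,0),\qquad P_\tau(\kappa)=\frac{\partial_\kappa^2G(\tau,\kappa)}{G(\tau)}.$$

The Legendre expansion of the heat kernel and Jacobi's identity give

$$G'(t)=\sum_{l\ge0}(-1)^l(2l+1)e^{-l(l+1)t}=\prod_{n\ge1}\left(1-e^{-2nt}\right)^3. \tag{7}$$

**Lemma 2.** *For $\tau>0$ and real $v,y$,*

$$\mathbb E\log|\alpha_\tau(v+iy)|^2=G(\tau,y/\tau)-\tau. \tag{8}$$

*The function $P_\tau$ is a probability density on $[0,\infty)$ with mean one. Almost surely, $\alpha_\tau\in\mathcal A$ and $\alpha_\tau$ has no real zeros. In the coordinates $w=v+i\tau\kappa$, its mean number of zeros in $dv\,d\kappa$ is*

$$\frac{G(\tau)}{4\pi\tau}\,P_\tau(\kappa)\,dv\,d\kappa . \tag{9}$$

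*Proof.* Put $z=(|\psi_1|^2-|\psi_2|^2)/|\psi|^2$ and $\kappa=y/\tau$. Itô's formula gives

$$d\log|\psi|^2=-y(1-z)\,ds,\qquad dz=\left[-2\tau z+y(1-z^2)\right]ds+d\mathcal M,$$

where $\mathcal M$ is a martingale with $d\langle\mathcal M\rangle=2\tau(1-z^2)\,ds$. The equation for $z$ is unique in law by the Yamada–Watanabe criterion. In the time $t=\tau s$, the process $z$ is therefore the height of the above diffusion started at $n_+$.

The function $\ell=\log\frac{1+z}2$ satisfies $\Delta\ell=-1+4\pi\delta_{n_-}$ and $\nabla z\cdot\nabla\ell=1-z$. Since $H_t^\kappa$ is smooth for $t>0$,

$$\frac d{dt}\mathbb E\,\ell(z_t)=-1+\kappa\,\mathbb E(1-z_t)+4\pi H_t^\kappa(n_+,n_-).$$

Moreover $\mathbb E\,\ell(z_t)\to0$ as $t\downarrow0$, because $H_t^\kappa(n_+,\cdot)\to0$ uniformly away from $n_+$. Now

$$\log|\psi_1(1)|^2=\ell(z_\tau)-\kappa\int_0^\tau(1-z_t)\,dt .$$

Taking expectations, the terms with $1-z_t$ cancel and (8) follows. In particular, $\alpha_\tau\not\equiv0$ almost surely.

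Conjugation by $e^{\kappa z/2}$ turns the generator into $\Delta+\kappa z-\kappa^2(1-z^2)/4$. The Feynman–Kac formula then yields

$$G(\tau,\kappa)=e^{-\kappa}\int_0^\tau G'(t)\;\mathbb E\exp\left(\int_0^t\left[\kappa z_r-\tfrac{\kappa^2}4(1-z_r^2)\right]dr\right)dt, \tag{10}$$

where the expectation is over the spherical Brownian bridge from $n_+$ to $n_-$ in time $t$. Hence $G(\tau,\kappa)$ is entire in $\kappa$. The bridge is invariant under time reversal combined with $z\mapsto-z$. Thus $e^{\kappa}G(\tau,\kappa)$ is even in $\kappa$, which gives

$$\partial_\kappa G(\tau,0)=-G(\tau). \tag{11}$$

The zero counting measure of $\alpha_\tau$ is $\frac1{4\pi}\Delta\log|\alpha_\tau|^2$. By (5) and (8), $\mathbb E\,\big|\log|\alpha_\tau|\big|$ is locally bounded, so we may take expectations in the sense of distributions. This proves (9). It follows that real zeros have probability zero and that $G(\tau,\cdot)$ is convex.

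For $y>0$, the moments $m_j=\mathbb E|\psi_j|^2\le1$ satisfy

$$m_1'=\tau(m_2-m_1),\qquad m_2'=\tau(m_1-m_2)-2ym_2 .$$

Hence $m_2\le\tau/(2y)$ and $m_1(1)\le e^{-\tau}+\tau/(2y)$. By (8) and Jensen's inequality,

$$0\le G(\tau,\kappa)\le\tau+\log\left(e^{-\tau}+\frac1{2\kappa}\right)\to0\qquad(\kappa\to\infty).$$

Convexity then gives $\kappa\,\partial_\kappa G\to0$. Integrating by parts and using (11), we find that $\int_0^\infty\partial_\kappa^2G\,d\kappa$ and $\int_0^\infty\kappa\,\partial_\kappa^2G\,d\kappa$ both equal $G(\tau)$. ∎

For $\tau=0$ we have $\alpha_0\equiv1$, and we read $G(\tau)/\tau$ as zero.

### *Local reduction to white noise*

Write $a^x(w)=a(Mx+w)$ for the scattering coefficient near the scaled frequency $x$.

**Lemma 3.** *In both models and for $x\ne x'$, the pair $(a^x,a^{x'})$ converges in law, locally uniformly in $w$. Up to constant factors of modulus one, the limit consists of independent copies of $\alpha_{\tau(x)}$ and $\alpha_{\tau(x')}$.*

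*Proof.* The function $a^x$ is the scattering coefficient of $q^+(s)=q(s)e^{iMxs}$. Put $q^-=\overline{q^+}$ and, for $\sigma,\sigma'\in\{+,-\}$,

$$Y^\sigma_{s,t}=\int_s^tq^\sigma(r)\,dr,\qquad \mathbb Y^{\sigma\sigma'}_{s,t}=\int_s^tq^\sigma(r)\,Y^{\sigma'}_{s,r}\,dr .$$

We use three results on rough paths [16, Chapters 3, 8 and 9].

- (R1) Suppose that $\|Y_{s,t}\|_{L^k}\le c_k|t-s|^{1/2}$ and $\|\mathbb Y_{s,t}\|_{L^k}\le c_k|t-s|$ for all even $k$, uniformly in $M$. Then $(Y,\mathbb Y)$ is tight in the Hölder rough path topology of any exponent in $(\frac13,\frac12)$.
- (R2) Solutions of differential equations with $C_b^3$ vector fields are continuous functions of $(Y,\mathbb Y)$ in that topology.
- (R3) For Brownian motion with its Itô iterated integrals, the solution is the Itô solution. Adding a constant multiple of $t-s$ to $\mathbb Y$ adds the corresponding drift.

Our vector fields are linear, but they can be cut off because $|\psi|\le e^{|w|}$.

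*Covariances.* Let $C_M(r)=\mathbb Eq(s+r)\overline{q(s)}$. In Model A, $C_M(r)=MC(Mr)$. In Model B, comparison of Fourier coefficients shows that $C_M$ is the periodization of this function with period $2\pi/\delta\ge1$. In both cases $\int_0^1|C_M|\le\|C\|_1$. By Schur's test, the covariance operator on $L^2[0,1]$ has norm at most $2\|C\|_1$.

For continuous $\varphi$ with $\varphi(1)=0$,

$$\int_0^1\varphi(r)C_M(r)e^{iMxr}dr\to\varphi(0)\gamma,\qquad \gamma=\int_0^\infty C(r)e^{ixr}dr=\frac{\tau(x)}2+i\beta, \tag{12}$$

with $\beta$ real. For Model A this is dominated convergence. In Model B, the additional translates contribute at most $\|\varphi\|_\infty\int_{|r|\ge\varepsilon M}|C|+\|C\|_1\sup_{[1-\varepsilon,1]}|\varphi|$ for every $\varepsilon>0$, so they vanish in the limit.

The covariance of the increments of $Y^+$ over intervals $I$ and $J$, taken at the frequencies $x$ and $x'$, is

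$$\int_{-1}^1C_M(r)e^{iMxr}\int_{J\cap(I-r)}e^{iM(x-x')r'}dr'\,dr .$$

It is $O(1/M)$ for $x\neq x'$, and it tends to $\tau(x)|I\cap J|$ for $x=x'$ by (12). Pseudo-covariances vanish. In Model A, cumulants of order $k\ge3$ are $O(M^{1-k/2})$. In Model B, Lindeberg's theorem applies. Hence the finite-dimensional laws of $Y^+$ converge to those of $\sqrt{\tau(x)}B$, with independent limits at $x$ and $x'$.

*Quadratic forms.* For a kernel $|g|\le1$ on $[0,1]^2$,

$$\operatorname{Var}\iint g(r,r')\,q^\sigma(r)q^{\sigma'}(r')\,dr\,dr'\le c\|g\|_2^2+c'/M. \tag{13}$$

Indeed, the two Gaussian pairings are bounded by $c\|g\|_2^2$ through the norm of the covariance operator. The fourth cumulant contributes $O(1/M)$ in Model A. In Model B its contribution is nonpositive, because a uniform phase factor has fourth cumulant $-1$, so there $c'=0$.

*Tightness.* Let $h=t-s$. In Model A, the integral over $[s,t]^k$ of the modulus of a cumulant of order $k\ge2$ is at most

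$$cM^{k/2}\min(hM^{1-k},h^k)\le ch^{k/2}.$$

Expanding moments into cumulants gives the bounds in (R1).

In Model B, the bounds for $k=2$ follow from $\int_0^1|C_M|\le\|C\|_1$ and (13). They extend to all $k$ by hypercontractivity [17]: a trigonometric polynomial of total degree at most two in independent uniform phases has $L^k$ norm at most $k-1$ times its $L^2$ norm.

*Identification of the limit.* Divide $[s,t]$ into $n$ equal parts with endpoints $t_j$. Then

$$\mathbb Y^{\sigma\sigma'}_{s,t}=\sum_jY^\sigma_{t_j,t_{j+1}}Y^{\sigma'}_{s,t_j}+\sum_j\mathbb Y^{\sigma\sigma'}_{t_j,t_{j+1}} .$$

As $M\to\infty$ and then $n\to\infty$, the first sum converges in law to the Itô integral. The second sum has variance at most $c/n+c'/M$ by (13). By (12), its mean tends to $h\gamma$ for $(\sigma,\sigma')=(+,-)$ and to $h\bar\gamma$ for $(-,+)$; otherwise the mean is zero. This argument applies jointly to finitely many intervals and to both frequencies.

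By (R1)–(R3), the solution of (3) converges in law to the solution of

$$d\psi_1=\sqrt{\tau(x)}\,\psi_2\,dB-\gamma\psi_1ds,\qquad d\psi_2=-\sqrt{\tau(x)}\,\psi_1d\bar B+(iw-\bar\gamma)\psi_2\,ds,$$

jointly for finitely many $w$. Multiplication by $e^{i\beta s}$ gives (6) with $w+2\beta$ in place of $w$, and this real shift does not change the law of $\alpha_{\tau(x)}$. Finally, (5) and Montel's theorem give tightness in the space of entire functions. ∎

## Results

### *Limit law for the soliton content*

**Theorem.** *In Models A and B, the following limits hold in $L^1(\mathbb P)$ as $M\to\infty$:*

$$\frac{E_{\rm sol}}{E_{\rm total}}\to\mathcal R[\tau]:=\frac{\int G(\tau(x))\,dx}{\int\tau(x)\,dx},\qquad G(\tau)=\int_0^\tau\prod_{n\ge1}\left(1-e^{-2nt}\right)^3dt, \tag{14}$$

$$\frac NM\to\frac1{4\pi}\int\frac{G(\tau(x))}{\tau(x)}\,dx. \tag{15}$$

*More generally, let $\varphi$ be bounded and uniformly continuous on $\mathbb R$, and let $f$ be continuous on $[0,\infty)$ with $|f(y)|\le c(1+y)$. Then*

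$$\frac1M\sum_n\varphi\!\left(\frac{\operatorname{Re}\lambda_n}M\right)f(\operatorname{Im}\lambda_n)\to\int\varphi(x)\frac{G(\tau(x))}{4\pi\tau(x)}\int_0^\infty f(\tau(x)\kappa)\,P_{\tau(x)}(\kappa)\,d\kappa\,dx. \tag{16}$$

*Proof.* Lemma 3 alone does not suffice, since $\log|a|$ is singular and energy could escape to large $x$ or large $\operatorname{Im}\lambda$. We exclude this by showing that the local limits already exhaust the energy in (4).

Let $\chi(v)=4(1-4|v|)_+$, which has integral one, and let $\vartheta_K(y)=\min\{1,(K+1-y)_+\}$ for $K\ge1$. For $a\in\mathcal A$ with zeros $w_n=v_n+iy_n$ in the upper half-plane, define

$$D_0(a)=-\frac{\log|a(0)|^2}{2\pi},\qquad D(a)=D_0(a)+2\sum_n\chi(v_n)y_n,$$

$$D_K(a)=\min\Big\{K,\ D_0(a)+2\sum_n\chi(v_n)y_n\vartheta_K(y_n)\Big\}.$$

These functionals are nonnegative, $D_K\uparrow D$, and $D_K$ is continuous by Hurwitz's theorem. All functionals below are unchanged when $a$ is multiplied by a constant of modulus one.

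*Step 1: bounded functionals.* Let $\Phi$ be bounded and almost surely continuous at $\alpha_\tau$ for every $\tau$. By Lemma 3, $\mathbb E\Phi(a^x)\to\mathbb E\Phi(\alpha_{\tau(x)})$, and $\operatorname{Cov}(\Phi(a^x),\Phi(a^{x'}))\to0$ for $x\ne x'$. Dominated convergence gives, in $L^2(\mathbb P)$,

$$\int_{-K}^K\varphi(x)\Phi(a^x)\,dx\to\int_{-K}^K\varphi(x)\,\mathbb E\Phi(\alpha_{\tau(x)})\,dx .$$

*Step 2: no energy escapes.* By (4), $\int D(a^x)\,dx=M^{-1}\int_0^1|q|^2$. By Lemma 2,

$$\mathbb ED(\alpha_\tau)=\frac{\tau-G(\tau)}{2\pi}+2\tau\,\frac{G(\tau)}{4\pi\tau}=\frac\tau{2\pi}.$$

Put $Z_K(x)=D(a^x)-\mathbf 1_{|x|\le K}D_K(a^x)\ge0$. Then (2), Step 1 and monotone convergence give

$$\lim_{K\to\infty}\ \lim_{M\to\infty}\mathbb E\int Z_K(x)\,dx=0. \tag{17}$$

*Step 3: dominated functionals.* Let $0\le\Phi\le cD$, with $\min(\Phi,cK)$ almost surely continuous as in Step 1. Because $D_K\le K$,

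$$0\le\Phi(a^x)-\mathbf 1_{|x|\le K}\min\{\Phi(a^x),cK\}\le cZ_K(x).$$

Step 1, (17) and monotone convergence now give, in $L^1(\mathbb P)$,

$$\int\varphi(x)\Phi(a^x)\,dx\to\int\varphi(x)\,\mathbb E\Phi(\alpha_{\tau(x)})\,dx. \tag{18}$$

The choice $\Phi=D_0$, $\varphi=1$ yields $LE_{\rm rad}/M\to\frac1{2\pi}\int[\tau-G(\tau)]\,dx$.

*Step 4: counting solitons.* Zeros with $\chi(v_n)>0$ and $y_n\le\frac14$ are covered by Lemma 1. All other zeros with $\chi(v_n)>0$ satisfy $1\le4y_n$. Since $\chi\le4$,

$$\sum_n\chi(v_n)\le8\pi D(a). \tag{19}$$

We may assume $f\ge0$. The functional $\sum_n\chi(v_n)f(y_n)\vartheta_K(y_n)$ is at most $cD$ by (19). It is continuous at every $a$ without real zeros, so (18) applies to it. The remainder $\sum_n\chi(v_n)f(y_n)[1-\vartheta_K(y_n)]$, evaluated at $a^x$, is at most $cZ_K(x)$. By (17), the limit (18) therefore also holds for $\Phi=\sum_n\chi(v_n)f(y_n)$.

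For this $\Phi$, the right side of (18) is that of (16), by (9). The left side equals

$$\frac1M\sum_nf(\operatorname{Im}\lambda_n)\int\chi(v)\,\varphi\!\left(\frac{\operatorname{Re}\lambda_n-v}M\right)dv .$$

Uniform continuity of $\varphi$, together with (2), (4) and (19), lets us drop $v$ from the argument of $\varphi$. This proves (16).

Taking $\varphi=f=1$ gives (15). Taking $\varphi=1$ and $f(y)=2y$ gives $LE_{\rm sol}/M\to\frac1{2\pi}\int G(\tau)\,dx$. With Step 3, this proves (14) in probability, and hence in $L^1$ because the ratio is bounded. ∎

### *Statistical properties of the solitons*

In physical variables, and to leading order, the theorem states that

$$E_{\rm sol}\simeq\frac1{2\pi}\int G(\tau)\,d\omega,\qquad E_{\rm rad}\simeq\frac1{2\pi}\int[\tau-G(\tau)]\,d\omega,\qquad N\simeq\frac L{4\pi}\int\frac{G(\tau)}\tau\,d\omega ,$$

with $\tau$ from (1). The same function $G(\tau)/\tau$ is thus both the local soliton energy fraction and the number of solitons per two Fourier modes. Equation (15) is a finite-size scaling law of the kind sought in [9]. The simulations there fix the modulus of every Fourier coefficient, a case that our models do not include.

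By (7), $G'$ increases from 0 to 1. Hence $G(\tau)/\tau$ increases from 0 to 1, and $\tau-G(\tau)$ is increasing. By (8), $\tau-G(\tau)=-\mathbb E\log\frac{1+z_\tau}2$. This tends to 1 as $z_\tau$ becomes uniformly distributed. Therefore

$$0\le\tau-G(\tau)<1,\qquad G(\tau)=\tau-1+\tfrac32e^{-2\tau}-\tfrac56e^{-6\tau}+\tfrac7{12}e^{-12\tau}-\dots \tag{20}$$

Each frequency band can hold only a bounded amount of radiation, and any excess energy goes into solitons. The thresholds 0.5 and 0.9 used in [5] are reached by $G(\tau)/\tau$ at $\tau\approx1.94$ and $\tau\approx10.0$.

By (16), the solitons near frequency $\omega$ have amplitudes $4\pi\rho S_\Theta(\omega)\,\kappa$, where $\kappa$ has density $P_\tau$. Lemma 2 then gives

$$\text{mean soliton amplitude at }\omega=4\pi\rho\,S_\Theta(\omega), \tag{21}$$

whatever the record length.

Only the shape of the distribution changes with $L$. As $\tau\to0$, (10) gives $G(\tau,\kappa)/G(\tau)\to e^{-\kappa}$. As $\tau\to\infty$, convergence of $H_t^\kappa$ to its invariant density gives $G(\tau,\kappa)/G(\tau)\to\kappa e^{-\kappa}/\sinh\kappa$. These functions are convex in $\kappa$, so their second derivatives converge weakly:

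$$P_\tau(\kappa)\to e^{-\kappa}\quad(\tau\to0),\qquad P_\tau(\kappa)\to\frac{2(\kappa\coth\kappa-1)}{\sinh^2\kappa}\quad(\tau\to\infty).$$

The second limit recovers the density of Kazakopoulos and Moustakas [6].

### *Discussion on directional interference*

Let $\tau$ belong to the full spectrum and $\tau_\Theta\le\tau$ to a sector, both satisfying our assumptions. Let $p=\int\tau_\Theta/\int\tau$ be the retained energy fraction.

**Corollary.**

1. *The probability that the filtered record has a ratio above a threshold $r$ tends to one if $\mathcal R[\tau_\Theta]>r$, and to zero if $\mathcal R[\tau_\Theta]<r$.*
2. *For every directional spectrum,*
$$\mathcal R[\tau_\Theta]\ge1-\frac{1-\mathcal R[\tau]}p, \tag{22}$$
*and the factor $1/p$ cannot be reduced.*
3. *If the retained fraction is the same at all frequencies, filtering has the same effect on $\mathcal R$ as shortening the record from $L$ to $pL$.*

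*Proof.* The first statement follows from (14). For the second, monotonicity of $\tau-G(\tau)$ gives $\int[\tau_\Theta-G(\tau_\Theta)]\le\int[\tau-G(\tau)]$, and we divide by $p\int\tau$. For sharpness, take $\tau=K\tau_0$ and $\tau_\Theta=p\tau$ with $\tau_0$ of compact support. As $K\to\infty$, both integrals tend to the measure of $\{\tau_0>0\}$. The third statement follows from (1). ∎

The unknown phases thus drop out of the limiting classification. For example, a sea with $\mathcal R=0.92$, the mean of the unfiltered simulations in [5], remains soliton dominated under every filter that keeps more than 16% of its energy.

A bound is available even without the spectral shape. Suppose that the spectrum occupies a band of width $b$ in hertz. Then (20) gives

$$\mathcal R[\tau_\Theta]\ge1-\frac b{p\bar E},\qquad \bar E=\frac{L\,\omega_0^2\,(k_0H_s)^2}{16}, \tag{23}$$

where $\bar E$ is the mean unfiltered energy in deep water and $H_s$ is the significant wave height. Table 1 evaluates (23) for the three Eluanbi records of [5]. The bounds for the unfiltered records lie just below the observed ratios, which are at least 0.9.

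**Table 1.** Bounds on the limiting ratio, obtained by arithmetic from Table 2 of [5]. We use $L=600$ s, a depth of 40 m, the peak frequency as carrier, the 3 dB bandwidth as $W$, and the Nyquist frequency $b=0.85$ Hz.

| Case | $M$ | $\mathbb E\lvert u\rvert^2/W^2$ | $\bar E$ (s⁻¹) | Unfiltered $\mathcal R$ at least | Filtered $\mathcal R>\frac12$ for $p$ at least |
|---|---|---|---|---|---|
| 1 | 190 | 0.12 | 7.8 | 0.89 | 0.22 |
| 2 | 250 | 0.04 | 4.5 | 0.81 | 0.38 |
| 3 | 250 | 0.07 | 7.3 | 0.88 | 0.24 |

The theorem also limits what a high ratio demonstrates. The BFI tends to zero in our limit, yet $\mathcal R[K\tau]$ takes every value in $(0,1)$ as $K$ varies. Moreover, a non-Gaussian sea of Model A and a random-phase field with the same spectrum have the same limit. A high ratio is therefore not by itself evidence of strong nonlinearity or phase coupling, and it should be reported together with $L$.

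## Conclusion and outlook

We have shown that the soliton content of a long, weakly nonlinear record is determined by the dimensionless spectrum $\tau=4\pi\rho^2LS_\Theta(\omega)$. Equations (14)–(16) give the soliton energy ratio, the soliton number and the amplitude–frequency distribution for both Gaussian and non-Gaussian seas. In this regime, the simulation-based test of [5] reduces to evaluating $\mathcal R[\tau_\Theta]$, and (22) bounds the effect of any directional filter. The mean amplitude (21) is a prediction that can be tested on existing buoy archives and does not depend on the record length.

The theorem is asymptotic and provides no error bound at finite $M$. Table 1 therefore describes the limit law and does not certify individual records. We have also not classified the eight undecided records of [5]. This would require their directional spectra, which are not tabulated there, and the spread of the simulated ratios shows that fluctuations still matter for ten-minute records. A central limit theorem for the ratio is the natural next step.
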